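# Exact Simulation of Max-Stable and Related Random Fields with a Bounded Number of Gaussian Samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M(t)=\sup_{n\ge1}\{-\log A_n+X_n(t)+\mu(t)\}$, where $(X_n)$ are independent copies of a bounded centered Gaussian field and $(A_n)$ is an independent renewal sequence. If one Gaussian sample at $d$ locations costs $c(d)$ operations, the algorithm of Liu, Blanchet, Dieker and Mikosch samples $M$ exactly at these locations with $o(c(d)\,d^\epsilon)$ operations. We remove the factor $d^\epsilon$ and obtain complexity $O(c(d))$ in every $L_p$ norm. The algorithm sees the Gaussian field only through independent copies and a bound on one exponential moment of its supremum. We show that a bound on the variances would not suffice. In the max-stable case we also sample the sup-normalized spectral function with $O(c(d))$ operations. For this case we give a second algorithm, whose constant is linear in the volume of the domain for fields with stationary increments and polynomial in the extremal coefficient in general.

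## 1. Introduction

Let $X_1,X_2,\ldots$ be independent copies of a centered Gaussian field $X$ on $T\subseteq\mathbb R^m$. Let $(A_n)$ be a renewal sequence independent of them, and let $\mu:T\to\mathbb R$ be bounded. This paper is about the exact simulation of

$$M(t)=\sup_{n\ge1}\{-\log A_n+X_n(t)+\mu(t)\},\qquad t\in T, \tag{1.1}$$

at given locations $t_1,\ldots,t_d$. Write $c(d)$ for the cost of sampling $X$ at these locations. We show that $M$ can be sampled there with $O(c(d))$ operations, uniformly over the locations; see Theorem 2.2.

For fractional Brownian motion on a regular grid in $[0,1]$, circulant embedding gives $c(d)=O(d\log d)$, so $M$ also costs $O(d\log d)$. For Brownian motion at arbitrary ordered points of $[0,1]$ the cost is $O(d)$, which is the size of the output.

The main motivation is the case of Poisson arrivals, in which $M$ is max-stable [8]. This case includes the Brown–Resnick processes [3, 13], which are standard models for spatial extremes.

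Several exact methods are known; see the survey [20]. Those of Dieker and Mikosch [6] and of Dombry, Engelke and Oesting [7] use at least $d$ Gaussian vectors on average. The best dependence on $d$ that we know of is due to Liu, Blanchet, Dieker and Mikosch [15]. Their record-breaking algorithm uses $\exp(\Theta(\sqrt{\log d}))$ Gaussian vectors, which gives complexity $o(c(d)d^\epsilon)$ for every $\epsilon>0$. For Brownian motion on dyadic grids they obtain expected cost $O(d)$ by a separate wavelet method.

Oesting, Schlather and Zhou [19] showed that a bounded expected number of *sup-normalized spectral functions* suffices. In [15], the exact sampling of these functions and the comparison of its cost with $c(d)$ are listed as open. The rejection sampler of [5] does the job with $d/\theta$ proposals on average, where $\theta$ is the extremal coefficient, and better proposals are developed in [18]. We show that $O(c(d))$ operations are enough.

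As noted in [20], the bound of [15] concerns a fixed domain and is therefore hard to compare with that of [7]. Theorem 2.3 and Corollary 2.4 address this. For Brown–Resnick processes they replace the factor $d$ of [7] by the number of unit cubes that contain a location.

The factor $d^\epsilon$ in [15] comes from a union bound over the $d$ locations, used to sample Gaussian vectors with an unusually large maximum. Our method does not single out any location. Fernique's proof of Gaussian integrability [9] rotates a pair of copies of $X$ by $45$ degrees to bound the probability of a high level by the square of the probability of a lower one. We run this argument as an algorithm: two exceedances of the lower level are rotated into one exceedance of the higher level. The unknown probabilities that arise are handled by a Bernoulli factory [14, 17], for which we use a variant of Huber's constructions [11, 12]. The truncation of (1.1) by three random times is taken from [15], and our second algorithm is a blockwise version of [7].

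Section 2 states the results, and Section 3 collects the building blocks. Sections 4 and 5 treat the renewal sequence and the Gaussian sequence. Section 6 gives the final algorithm. Section 7 deals with the max-stable case, and Section 8 proves a lower bound.

## 2. Main Results

Write $A_n=\tau_1+\cdots+\tau_n$ with $(\tau_i)$ iid and positive. Put $T_d=\{t_1,\ldots,t_d\}$, identify $X$ with its restriction to $T_d$, and let $\|x\|=\max_{t\in T_d}|x(t)|$. We make two assumptions.

**A)** We can sample $\tau_1$, and we are given $b>0$ with $\mathbb P(\tau_1\le b)\le1/16$.

**B)** We are given $s\ge4$ with $\mathbb E\exp(2\sup_{t\in T}|X(t)|)\le e^s$.

**Remark 2.1.** A number $b$ as in A) always exists. By symmetry, $s$ exists whenever $\sup_TX$ has all exponential moments, which is the assumption of [15]. Neither number depends on $d$ or on the locations.

To compute $s$ one can use Gaussian concentration [2, Thm. 5.5]. If $H$ is the maximum of finitely many jointly Gaussian centered variables with variances at most $v$, then

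$$\mathbb E e^{2H}\le\exp(2\mathbb EH+2v). \tag{2.1}$$

So any $s\ge\max\{4,\ 2\mathbb E\sup_T|X|+2\sup_T\operatorname{Var}X\}$ will do, and Dudley's entropy bound makes this explicit for Hölder fields. For Brownian motion on $[0,1]$ one may take $s=5$.

We count real operations at unit cost. These are arithmetic, comparison, rounding, $\exp$, $\log$, an evaluation of $\mu$, and the generation of a uniform variable, a normal variable or a copy of $\tau_1$. A copy of $X$ costs $c(d)\ge d$ operations.

For a random cost $R$ we write $|R|_p=(\mathbb ER^p)^{1/p}$. The letter $K$ denotes constants that depend only on $p$ and, where it appears, on the parameter $a$. Their value may change from line to line.

**Theorem 2.2.** *Assume* A) *and* B), *and fix $a\in(0,1)$. Algorithm F of Section 6 returns an exact sample of $(M(t_1),\ldots,M(t_d))$. It accesses $X$ only through independent copies. For every $p\ge1$, its number of operations $R$ satisfies*

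$$|R|_p\le e^{Ks}\Big(1+\mathbb E\big[(\tau_1/b)^{p/(1-a)}\big]^{1/p}\Big)\,c(d).$$

*In particular, if $\tau_1$ has moments of all orders, as it does for Poisson arrivals, then $\mathbb E[R^p]=O(c(d)^p)$ for every $p\ge1$, uniformly in $d$ and in the locations.*

The corresponding bound in [15] is $\mathbb E[R^p]=o(d^\epsilon c(d)^p)$. The moment of $\tau_1$ appearing above is implicitly needed there too. With the same parameter $a$, that algorithm draws a number of vectors at least proportional to $A_1^{1/(1-a)}$.

The order $c(d)$ cannot be improved by any method that draws a copy of $X$, nor by any method at all when $c(d)=O(d)$. Our constants are very large and we have not optimized them. We make no claim of practical speed at the grid sizes tested in [15].

For the remaining results, $(A_n)$ is a unit rate Poisson process. Let $\sigma^2(t)=\operatorname{Var}X(t)$ and $W=X-\sigma^2/2$. The *extremal coefficient* is $\theta=\mathbb E\max_{T_d}e^W\in[1,d]$. The *sup-normalized spectral function* $V$, scaled to have maximum one, has the law

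$$\mathbb P(V\in B)=\theta^{-1}\,\mathbb E\Big[\max_{T_d}e^W\ \mathbf 1\big(e^W/\max_{T_d}e^W\in B\big)\Big].$$

In Theorem 2.3 and Corollary 2.4, evaluating a covariance also counts as one operation.

**Theorem 2.3.** *Suppose we are given a partition $I_1,\ldots,I_J$ of $T_d$, points $z_j\in I_j$, and a number $s\ge4$ such that*

$$\mathbb E\exp\Big(2\max_{t\in I_j}|X(t)-X(z_j)|\Big)\le e^s,\qquad j=1,\ldots,J. \tag{2.2}$$

*Then Algorithm B of Section 7 samples $(M(t_1),\ldots,M(t_d))$ exactly, with $|R|_p\le e^{Ks}J\,c(d)$ for every $p\ge1$. Moreover, $V$ can be sampled exactly with $|R|_p\le e^{Ks}(J/\theta)\,c(d)$.*

**Corollary 2.4.** *The following bounds hold for every $p\ge1$.*

1. *Under* B), *$V$ can be sampled exactly with $|R|_p\le e^{Ks}c(d)$.*
2. *Let $X$ have continuous paths and stationary increments on $\mathbb R^m$. Let $J$ be the number of cubes $k+[0,1)^m$, $k\in\mathbb Z^m$, that meet $T_d$. Then $M$ can be sampled exactly on $T_d$ with $|R|_p\le CJ\,c(d)$, where $C$ depends only on $p$, $m$ and the variogram of $X$.*
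3. *Let $X$ be any centered Gaussian vector, and suppose we are given a number $\Theta\ge\theta$. Then $M$ can be sampled exactly with $|R|_p\le(2\Theta)^Kc(d)$.*

Our last result explains why $s$ is an input in Theorem 2.2.

**Proposition 2.5.** *Let $d=2^k$, where $k$ exceeds a suitable absolute constant, and let $\mu=0$. Consider an algorithm that accesses $X$ only through independent copies and samples $M$ exactly for every centered Gaussian vector $X\in\mathbb R^d$ with variances at most one. Then there is such a vector, with $\mathbb Ee^{2\|X\|}\le e^4$, for which the algorithm draws more than $\exp(\sqrt k/2)$ copies with probability at least $1/2$.*

Thus, without prior information beyond the variances, an overhead $\exp(\Omega(\sqrt{\log d}))$ is unavoidable in this model. The proposition does not cover algorithms that read the covariance matrix.

## 3. Building Blocks

### 3.1. Three random times

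We will generate $(A_n)$ and $(X_n)$ term by term. Before doing so we will sample integers $N_A$ and $N_X$ such that

$$A_n\ge bn/4\quad(n>N_A),\qquad\|X_n\|\le a\log n\quad(n>N_X). \tag{3.1}$$

Following [15], define

$$N_a=\Big\lceil\big(4A_1e^{\|X_1\|}/b\big)^{1/(1-a)}\Big\rceil,\qquad N=\max(N_A,N_X,N_a).$$

For $n>N$ and $t\in T_d$,

$$-\log A_n+X_n(t)\le\log(4/b)-(1-a)\log n\le-\log A_1+X_1(t).$$

Consequently,

$$M(t)=\max_{1\le n\le N}\{-\log A_n+X_n(t)+\mu(t)\},\qquad t\in T_d. \tag{3.2}$$

### 3.2. Conventions

Every call to a function uses fresh randomness. Some functions may return the symbol $\varnothing$ instead of a sample. We say that a function has *output measure* $\nu$ if, for every measurable $B$, it returns an element of $B$ with probability $\nu(B)$.

We use the following observation twice. Suppose that an experiment has output measure $\mathbb P(Y\in\cdot\cap B)$. Replace an outcome $\varnothing$ by a sample of $Y$ given $Y\notin B$. The result then has the law of $Y$. We call this *completing* the experiment.

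Costs are estimated with the next lemma.

**Lemma 3.1.** *Suppose that a procedure runs in stages, and that stage $n$ is executed on an event $H_n$ determined by the earlier stages. Suppose that, given the earlier stages, the cost of stage $n$ has $L_p$ norm at most $b_n$. Then the total cost satisfies*

$$|R|_p\le\sum_nb_n\mathbb P(H_n)^{1/p}.$$

*If all $b_n$ equal $b_1$ and each stage is the last one with conditional probability at least $\delta$, then $|R|_p\le pb_1/\delta$.*

*Proof.* The first bound is Minkowski's inequality. For the second, use $\mathbb P(H_n)\le(1-\delta)^{n-1}$ and $(1-\delta)^{1/p}\le1-\delta/p$. ∎

### 3.3. Amplifying a rare event

Let $Y$ be a random element that can be sampled and tested for membership in a set $B$ at cost at most $c$, where $c\ge1$. The probability $\beta=\mathbb P(Y\in B)$ is unknown, but we know $q\in(0,1]$ with $\beta\le q/4$. We want to produce samples in $B$ with probability exactly $\beta/q$.

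This is a linear Bernoulli factory problem. The logistic coin, the random walk and the idea of raising the multiplier at the price of random killing are due to Huber [11, 12]. We give a version for which all moments of the cost are easy to bound.

**Function** Logistic$(C)$

- Step 1: With probability $1/(1+C)$, return tails.
- Step 2: Sample $Y$. If $Y\in B$, return heads. Otherwise go to Step 1.

The probability $h$ of heads satisfies $h=\frac C{1+C}(\beta+(1-\beta)h)$, so $h=C\beta/(1+C\beta)$. Put

$$C_n=q^{-1}\,2^{1-(n+1)^{-1/2}},\qquad n\ge0.$$

These numbers increase from $1/q$ towards $2/q$.

**Function** Amplify$(Y,B,q)$

- Step 1: Set $Z\leftarrow1$. Repeat Steps 2–4 for $n=1,2,\ldots$
- Step 2: With probability $1-(C_{n-1}/C_n)^Z$, return $\varnothing$.
- Step 3: Call Logistic$(C_n)$. Decrease $Z$ by one on heads, and increase it by one on tails.
- Step 4: If $Z=0$, return the first sample of $Y$ that fell in $B$.

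**Lemma 3.2.** *The function* Amplify *has output measure $q^{-1}\mathbb P(Y\in\cdot\cap B)$, and its cost satisfies $|R|_p\le Kc/q$.*

*Proof.* Let $x_n=C_n\beta\le1/2$, and let $Z_n$ be the value of $Z$ after iteration $n$. Continue this walk for all $n$, ignoring the stopping rules. Its increments are independent, and each has mean at least $1/3$. Hoeffding's inequality gives $\mathbb P(Z_i<i/6)\le e^{-i/72}$.

Given a path of the walk with $Z_i\ge i/6$ for $n\le i<2n$, the probability of passing Step 2 in all of the iterations $n+1,\ldots,2n$ is at most $(C_n/C_{2n})^{n/6}$. This is at most $e^{-\eta\sqrt n}$ for an absolute constant $\eta>0$. Hence the number $L$ of iterations satisfies

$$\mathbb P(L>2n)\le ne^{-n/72}+e^{-\eta\sqrt n}.$$

By Lemma 3.1, a call to Logistic has cost of norm at most $Kc/q$. A second application of that lemma gives the cost bound.

Next let $D_n=x_n^{Z_n}$ while the function is running. Freeze $D_n$ at $0$ if the function returns $\varnothing$, and at $1$ if it returns a sample. From a running state $Z_{n-1}=i\ge1$, the conditional mean of $D_n$ is

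$$\Big(\frac{C_{n-1}}{C_n}\Big)^i\,\frac{x_n\cdot x_n^{i-1}+x_n^{i+1}}{1+x_n}=x_{n-1}^i.$$

So $(D_n)$ is a bounded martingale, and a sample is returned with probability $D_0=\beta/q$.

Finally, the run depends on the samples of $Y$ only through the indicators of $\{Y\in B\}$. A returned sample therefore has the law of $Y$ given $Y\in B$. ∎

## 4. Sampling the Renewal Sequence

In [15], the time $N_A$ is obtained by exponential tilting, following [1]. We use Lemma 3.2 instead, so that only plain samples of $\tau_1$ are needed. The steps that might be short are marked by the departures of a stationary queue, which are independent by Burke's argument [4].

**Algorithm A:** samples $N_A$, and then $\tau_1,\tau_2,\ldots$ on demand.

- Step 1: Sample $Q_0$ with $\mathbb P(Q_0=j)=\frac23\,3^{-j}$, $j\ge0$. Set $N_A=2Q_0$. For $n=1,2,\ldots$, generate $\tau_n$ by Steps 2–4.
- Step 2: With probability $1/4$, set $Q_n=Q_{n-1}+1$. Otherwise set $Q_n=\max(Q_{n-1}-1,0)$.
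- Step 3: If $Q_n<Q_{n-1}$, call Amplify$(\tau_1,(0,b],1/4)$. If it returns a sample, take that sample as $\tau_n$.
- Step 4: If $\tau_n$ is still undefined, draw copies of $\tau_1$ until one exceeds $b$, and take that copy.

**Lemma 4.1.** *The output $(\tau_n)$ is iid with the required law, and $A_n\ge bn/4$ for $n\ge N_A$. Given the past, the cost of each term has $L_p$ norm at most $K$.*

*Proof.* Let $(\varepsilon'_n)$ be iid Bernoulli$(1/4)$, and put

$$Q'_n=\sup_{l\ge n}\sum_{i=n+1}^l(2\varepsilon'_i-1).$$

By gambler's ruin, $Q'_n$ has the law of $Q_0$. Also $Q'_{n-1}=\max(0,Q'_n+2\varepsilon'_n-1)$, where $\varepsilon'_n$ is independent of $(Q'_l)_{l\ge n}$.

Read backwards in time, $(Q'_n)$ is thus a stationary birth–death chain with the transitions of Step 2. Such a chain is reversible, so $(Q'_n)$ and $(Q_n)$ have the same law. Since $\varepsilon'_n=\mathbf 1(Q'_n<Q'_{n-1})$, the variables $\varepsilon_n=\mathbf 1(Q_n<Q_{n-1})$ are iid Bernoulli$(1/4)$.

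By Lemma 3.2, the executions of Step 3 are therefore independent experiments with output measure $\mathbb P(\tau_1\in\cdot\cap(0,b])$. Step 4 completes them, which proves the first claim.

Summing the inequalities $2\varepsilon_i-1\le Q_{i-1}-Q_i$ shows that at least $(n-Q_0)/2$ of $\varepsilon_1,\ldots,\varepsilon_n$ vanish. Since $\varepsilon_i=0$ forces $\tau_i>b$, we get $A_n\ge b(n-Q_0)/2\ge bn/4$ for $n\ge2Q_0$. The cost bound follows from Lemmas 3.1 and 3.2. ∎

## 5. Record-Breakers for the Gaussian Sequence

### 5.1. Breaking a single record

In this subsection, $\|\cdot\|$ may be any seminorm on $\mathbb R^d$ that can be evaluated in $O(d)$ operations and satisfies $\mathbb Ee^{2\|X\|}\le e^s$ with $s\ge4$. This generality is needed in Section 7.

Markov's inequality gives $\mathbb P(\|X\|>s)\le e^{-s}$. Define $q_0=4e^{-s}$ and $\rho=q_0/(1-q_0)$, and note that $\rho\le e^{-s/2}$. Define levels and weights by

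$$r_0=s,\qquad r_{k+1}=\sqrt2\,r_k+s,\qquad q_k=(1-q_0)\rho^{2^k}.$$

Then

$$q_{k+1}=\frac{q_k^2}{1-q_0},\qquad2^{k/2}s\le r_k\le(2+\sqrt2)\,2^{k/2}s. \tag{5.1}$$

We construct functions Level$(k)$ with output measure $q_k^{-1}\mathbb P(X\in\cdot\,,\|X\|>r_k)$. Let Level$(0)$ be Amplify$(X,\{\|x\|>s\},q_0)$. The recursion uses an auxiliary coin, which cancels the unknown factor $\mathbb P(\|X\|\le s)$.

**Function** Coin

- Step 1: With probability $1-q_0$, return heads.
- Step 2: Call Level$(0)$. If it returns $\varnothing$, return tails. Otherwise go to Step 1.

The probability $w$ of heads satisfies $w=1-q_0+\mathbb P(\|X\|>s)\,w$. Hence

$$w=\frac{1-q_0}{\mathbb P(\|X\|\le s)}. \tag{5.2}$$

**Function** Level$(k+1)$

- Step 1: Call Level$(k)$ twice, obtaining $U$ and $U'$. If either is $\varnothing$, return $\varnothing$.
- Step 2: Set $x=(U+U')/\sqrt2$ and $y=(U-U')/\sqrt2$.
- Step 3: If $\|x\|>r_{k+1}$, $\|y\|\le s$ and Coin returns heads, return $x$. Otherwise return $\varnothing$.

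**Lemma 5.1.** *For every $k\ge0$,* Level$(k)$ *has output measure $q_k^{-1}\mathbb P(X\in\cdot\,,\|X\|>r_k)$, and its cost satisfies $|R|_p\le K2^ke^sc(d)$.*

*Proof.* The case $k=0$ is Lemma 3.2. Assume that the output measure is correct for $k$.

Let $G,G'$ be independent copies of $X$, and put $\tilde X=(G+G')/\sqrt2$ and $\tilde Y=(G-G')/\sqrt2$. These are again independent copies of $X$. By the induction hypothesis, Level$(k+1)$ returns an element of $B$ with probability

$$\frac w{q_k^2}\,\mathbb P\big(\|G\|>r_k,\ \|G'\|>r_k,\ \tilde X\in B,\ \|\tilde X\|>r_{k+1},\ \|\tilde Y\|\le s\big).$$

The vectors $G$ and $G'$ equal $(\tilde X\pm\tilde Y)/\sqrt2$. So the last two conditions imply that both have seminorm greater than $(r_{k+1}-s)/\sqrt2=r_k$, and the first two conditions can be dropped. By independence, (5.2) and (5.1), the probability equals

$$\frac{w\,\mathbb P(\|X\|\le s)}{q_k^2}\,\mathbb P(X\in B,\|X\|>r_{k+1})=\frac{\mathbb P(X\in B,\|X\|>r_{k+1})}{q_{k+1}}.$$

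Let $b_k$ be the $L_p$ norm of the cost of Level$(k)$. By Lemmas 3.1 and 3.2, both $b_0$ and the norm of the cost of Coin are at most $Ke^sc(d)$. Thus $b_{k+1}\le2b_k+Ke^sc(d)$, which gives the cost bound. ∎

To handle arbitrary levels, put

$$q(u)=\exp\Big(-\frac{u^2}{48s}\Big).$$

**Proposition 5.2.** *For every $u\ge s$ there is a function* Tail$(u)$ *with output measure $q(u)^{-1}\mathbb P(X\in\cdot\,,\|X\|>u)$, whose cost satisfies $|R|_p\le Ku^2e^sc(d)$.*

*Proof.* Choose $k$ with $r_k\le u<r_{k+1}$. By (5.1), $2^ks^2\le u^2\le24\cdot2^ks^2$. Therefore

$$q_k\le\exp(-2^ks/2)\le q(u).$$

With probability $q_k/q(u)$, call Level$(k)$, and return its output if that output is a vector with seminorm greater than $u$. In all other cases return $\varnothing$. Both claims follow from Lemma 5.1. ∎

An output measure has mass at most one, so $\mathbb P(\|X\|>u)\le q(u)$ for $u\ge s$. This recovers Fernique's estimate. Integrating it gives, for $\lambda>0$,

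$$\mathbb Ee^{\lambda\|X\|}\le e^{\lambda s}+\lambda\sqrt{48\pi s}\;e^{12\lambda^2s}. \tag{5.3}$$

### 5.2. The last record

We return to the maximum norm. Define

$$\kappa=\frac{a^2}{96s},\qquad n_0=\lceil e^{1/\kappa}\rceil,\qquad\overline F(x)=1-F(x)=e^{-\kappa\log^2x}.$$

For $n>n_0$, put

$$u_n=a\log n,\qquad\pi_n=\frac{F(n)-F(n-1)}{F(n)}.$$

Note that $u_n\ge s$, and that $n_0$ does not depend on $d$.

For $x\ge n_0$ we have $\kappa\log x\ge1$. Hence $F'(x)\ge2\overline F(x)/x$ and $\overline F(x)\le1/x$. It follows that

$$\pi_n\ge F(n)-F(n-1)\ge\frac{2\overline F(n)}n\ge\overline F(n)^2=q(u_n). \tag{5.4}$$

The next algorithm samples directly the last index at which a record can occur. It calls Tail at most once.

**Algorithm X:** samples $N_X$, and then $X_1,X_2,\ldots$ on demand.

- Step 1: Sample a standard exponential variable $\xi$. Set $N_X=\max\{n_0,\lceil\exp\sqrt{\xi/\kappa}\,\rceil\}$. For $n=1,2,\ldots$, generate $X_n$ by Steps 2–4.
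- Step 2: If $n\le n_0$ or $n<N_X$, let $X_n$ be a copy of $X$.
- Step 3: If $n=N_X>n_0$, call Tail$(u_n)$ with probability $q(u_n)/\pi_n$. If it returns a sample, take that sample as $X_n$.
- Step 4: If $X_n$ is still undefined, draw copies of $X$ until one has norm at most $u_n$, and take that copy.

**Proposition 5.3.** *The output $(X_n)$ is an iid sequence of copies of $X$, and $\|X_n\|\le a\log n$ for $n>N_X$. Moreover, $|N_X|_p\le e^{Ks}$.*

*Proof.* Consider the following reference construction. For $n\le n_0$, take independent copies of $X$. Flag each index $n>n_0$ independently with probability $\pi_n$. At a flagged index, call Tail$(u_n)$ with probability $q(u_n)/\pi_n$, which is at most one by (5.4).

At each $n>n_0$ this defines an experiment with output measure $\mathbb P(X\in\cdot\,,\|X\|>u_n)$. Complete these experiments. The resulting vectors are iid copies of $X$.

Let $N'$ be the last flagged index, or $n_0$ if there is none. For $n\ge n_0$,

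$$\mathbb P(N'\le n)=\prod_{l>n}\frac{F(l-1)}{F(l)}=F(n)=\mathbb P(N_X\le n).$$

The event $\{N'=n\}$ depends only on the flags at indices $n,n+1,\ldots$. Given this event, the vectors are therefore independent, and those before index $n$ keep the law of $X$. If $n>n_0$, the vector at $n$ has the law produced at a flagged index. The later vectors have the law produced at an unflagged index. This is exactly what Algorithm X generates, which proves the first two claims.

For the last claim, $p\sqrt{\xi/\kappa}\le\xi/2+p^2/(2\kappa)$ gives $\mathbb E\exp(p\sqrt{\xi/\kappa})\le2e^{p^2/(2\kappa)}$. Also $n_0\le e^{Ks}$. ∎

## 6. Final Algorithm and Proof of Theorem 2.2

**Algorithm F:** samples $(M(t_1),\ldots,M(t_d))$, given $a$, $b$ and $s$.

- Step 1: Start Algorithms A and X independently, obtaining $N_A$, $A_1$, $N_X$ and $X_1$.
- Step 2: Compute $N_a$ and $N=\max(N_A,N_X,N_a)$.
- Step 3: Continue both algorithms up to index $N$.
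- Step 4: Return the right-hand side of (3.2) for every $t\in T_d$.

*Proof of Theorem 2.2.* By Lemma 4.1 and Proposition 5.3, the two algorithms define independent infinite sequences that have the required laws and satisfy (3.1). Algorithm F reads their first $N$ terms. By (3.2), its output is exact.

Steps 1 and 2 have cost of norm at most $Kc(d)$. Condition on their outcome, which fixes $N$ and $N_X$. The remaining costs have the following conditional $L_p$ norms.

- Each $\tau_n$ costs at most $K$.
- Each $X_n$ costs at most $Kc(d)$, apart from the possible call to Tail, because the rejection loop accepts with probability at least $1-e^{-4}$.
- The call to Tail costs at most $Ke^s(\log N_X)^2c(d)\le Ke^sNc(d)$.
- Step 4 costs $O(Nd)$.

Minkowski's inequality now gives

$$|R|_p\le Ke^s\,|N|_p\,c(d).$$

We have $|N_A|_p\le K$, and $|N_X|_p\le e^{Ks}$ by Proposition 5.3. Independence of $A_1$ and $X_1$, together with (5.3) for $\lambda=p/(1-a)$, gives

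$$|N_a|_p\le1+e^{Ks}\,\mathbb E\big[(\tau_1/b)^{p/(1-a)}\big]^{1/p}.$$

Adding the three bounds completes the proof. ∎

## 7. The Max-Stable Case

Let the arrivals be Poisson. The vectors $-\log A_n+X_n-\sigma^2/2$ form a Poisson process $\Pi$ on $\mathbb R^d$ with intensity

$$\Lambda(B)=\int_{\mathbb R}e^{-u}\,\mathbb P(u+W\in B)\,du.$$

This measure satisfies $\Lambda(v+B)=e^{-v}\Lambda(B)$ for $v\in\mathbb R$, and $\Lambda(\max_{T_d}\varphi>0)=\theta$. If $M^0$ is the coordinatewise maximum of $\Pi$, then $M=M^0+\sigma^2/2+\mu$.

Put $\gamma(t,z)=\operatorname{Var}(X(t)-X(z))$ and $W_z(t)=X(t)-X(z)-\gamma(t,z)/2$. We use the standard identity [6, 7]

$$\Lambda(B)=\int_{\mathbb R}e^{-u}\,\mathbb P(u+W_z\in B)\,du,\qquad z\in T_d. \tag{7.1}$$

To verify it, substitute $u'=u+W(z)$. This produces the density $e^{W(z)}$, which shifts the mean of $X$ by $\operatorname{Cov}(X(\cdot),X(z))$. Under that shift, $W-W(z)$ has the law of $W_z$.

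### 7.1. Exceedances in one block

Assume (2.2), and define

$$\|x\|_j=\max_{t\in I_j}|x(t)-x(z_j)|,\qquad G_j(v)=\{\varphi:\max_{I_j}\varphi>v\}.$$

Section 5.1 applies to the seminorm $\|\cdot\|_j$. Write $\mathrm{Tail}_j$ for the resulting function. Put

$$S=e^s+\sqrt{48\pi s}\;e^{12s}.$$

**Function** Exceed$(j)$

- Step 1: With probability $e^s/S$, let $y=s-\xi$ with $\xi$ standard exponential, let $x$ be a copy of $X$, and go to Step 3.
- Step 2: Otherwise, sample $y$ from the normal law with mean $24s$ and variance $24s$. If $y<s$, return $\varnothing$. Let $x$ be the output of $\mathrm{Tail}_j(y)$, and return $\varnothing$ if this output is $\varnothing$.
- Step 3: Set $\varphi=-y+x-x(z_j)-\gamma(\cdot,z_j)/2$. Return $\varphi$ if $\varphi\in G_j(0)$, and $\varnothing$ otherwise.

**Lemma 7.1.** Exceed$(j)$ *has output measure $S^{-1}\Lambda(\cdot\cap G_j(0))$, and its cost satisfies $|R|_p\le e^{Ks}c(d)$.*

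*Proof.* The normal density in Step 2 equals $e^yq(y)/(S-e^s)$. By Proposition 5.2, the pair $(y,x)$ that reaches Step 3 is distributed according to $S^{-1}e^y\,dy\,\mathbb P(X\in dx)$, restricted to

$$\{y<s\}\cup\{y\ge s,\ \|x\|_j>y\}.$$

This restriction loses nothing, because $\varphi\in G_j(0)$ implies $\|x\|_j>y$. The first claim now follows from (7.1) with $u=-y$. The second follows from Proposition 5.2, since $|y^2|_p\le Ks^2$ in Step 2. ∎

### 7.2. The block algorithm

As in [7], we visit parts of the domain in turn and discard any function that belongs to a region already explored. The vector $\ell$ below records the levels explored so far.

**Algorithm B:** samples $(M(t_1),\ldots,M(t_d))$, given the partition and $s$.

- Step 1: Set $\widehat M(t)\leftarrow-\infty$ and $\ell(t)\leftarrow+\infty$ for $t\in T_d$.
- Step 2: For $j=1,\ldots,J$, perform the round $(j,k)$ given by Steps 3–5, for $k=0,1,\ldots$
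- Step 3: Call Exceed$(j)$ a Poisson number of times with mean $Se^k$, and subtract $k$ from each vector returned.
- Step 4: For each resulting $\varphi$ with $\varphi\le\ell$ coordinatewise, set $\widehat M\leftarrow\max(\widehat M,\varphi)$.
- Step 5: Set $\ell(t)\leftarrow-k$ for $t\in I_j$. If $\min_{I_j}\widehat M>-k$, move on to the next $j$.
- Step 6: After the last block, return $\widehat M+\sigma^2/2+\mu$.

*Proof of Theorem 2.3.* By Lemma 7.1 and the scaling of $\Lambda$, Step 3 produces a Poisson process with intensity $\Lambda$ restricted to $G_j(-k)$. The set $G=\{\varphi:\varphi(t)>\ell(t)\text{ for some }t\}$ is the union of the sets treated in earlier rounds. So Step 4 retains a Poisson process on $G_j(-k)\setminus G$.

Compare this with an ideal procedure that instead reveals the points of $\Pi$ in $G_j(-k)\setminus G$. There are countably many possible histories of rounds. Each history fixes $G$, and whether it occurs is determined by the points of $\Pi$ in that set $G$. Given the past, the newly revealed points are therefore Poisson with intensity $\Lambda$ on $G_j(-k)\setminus G$. The two procedures thus have the same law, and we analyze the ideal one.

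After round $(j,k)$, every point of $\Pi$ that exceeds $-k$ somewhere on $I_j$ has been revealed. For $t\in I_j$ it follows that $\widehat M(t)>-k$ if and only if $M^0(t)>-k$, and in that case the two values agree. Hence the output is exact upon termination. Also, a round $(j,k)$ with $k\ge1$ is executed only if $\min_{I_j}M^0\le1-k$.

To estimate this event, note that (2.2) implies $\mathbb E\|X\|_j\le s/2$. It also implies $e^{2\gamma(t,z_j)}\le e^s$ for $t\in I_j$. By (7.1) and Jensen's inequality,

$$\Lambda\big(\min_{I_j}\varphi>v\big)=e^{-v}\,\mathbb E\exp\big(\min_{I_j}W_{z_j}\big)\ge e^{-v-s/2-s/4}\ge e^{-v-s}.$$

A single point of $\Pi$ in this set forces $\min_{I_j}M^0>v$. So round $(j,k)$, $k\ge1$, is executed with probability at most $\exp(-e^{k-1-s})$. In particular, the algorithm terminates.

Given the past, the cost of round $(j,k)$ has norm at most $e^{Ks}e^kc(d)$. This includes generating the Poisson count from exponential spacings. Lemma 3.1 gives

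$$|R|_p\le Je^{Ks}c(d)\Big(1+\sum_{k\ge1}e^k\exp\big(-e^{k-1-s}/p\big)\Big).$$

The sum is at most $Ke^s$, which proves the bound for $M$.

To sample $V$, choose $j$ uniformly and call Exceed$(j)$. Accept the output if it is a vector outside $G_1(0)\cup\cdots\cup G_{j-1}(0)$, and repeat until acceptance. One trial has output measure $(JS)^{-1}\Lambda$ restricted to $\{\max\varphi>0\}$, so it succeeds with probability $\theta/(JS)$.

For the accepted vector $\varphi$, integrating over $u>-\max W$ in the definition of $\Lambda$ shows that $\exp(\varphi-\max\varphi)$ has the law of $V$. Lemmas 3.1 and 7.1 give the stated cost. ∎

### 7.3. Choosing the blocks

*Proof of Corollary 2.4.* For part 1, take $J=1$. Since $\|x\|_1\le2\|x\|$ for the seminorm of this single block, (5.3) shows that (2.2) holds with $s$ replaced by an absolute multiple of $s$.

For part 2, let the blocks be the nonempty intersections of $T_d$ with the cubes. They can be formed in $O(mJd)$ operations. By stationarity of the increments, the left-hand side of (2.2) is at most

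$$\mathbb E\exp\Big(4\sup_{t\in[0,1]^m}|X(t)-X(0)|\Big).$$

This is finite by Fernique's theorem, and it depends only on the variogram.

For part 3, we use the relation between $\theta$, covering numbers and local Gaussian suprema. The quantity $\theta$ is a form of the Wills functional [10], and this relation was established in general by Mourtada [16]. We prove the simple version needed here.

Let $r^2=8\log(2\Theta)$. As long as some location is unassigned, choose one as the next center $z_j$. Let $I_j$ consist of the unassigned locations $t$ with $\gamma(t,z_j)\le r^2$. This takes $O(Jd)$ operations, and distinct centers satisfy $\gamma(z,z')>r^2$.

We claim that $J\le2\Theta$. If not, choose a set $\mathcal Z$ of $n=\lfloor2\Theta\rfloor+1$ centers. For distinct $z,z'\in\mathcal Z$,

$$\mathbb P(W_z(z')\ge0)\le\tfrac12e^{-\gamma(z,z')/8}\le\frac1{4\Theta}.$$

The sets on which $\varphi(z)$ is positive and strictly larger than the values at the other points of $\mathcal Z$ are disjoint for different $z\in\mathcal Z$. By (7.1),

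$$\theta\ge\sum_{z\in\mathcal Z}\mathbb P\big(W_z(z')<0\text{ for all }z'\in\mathcal Z\setminus\{z\}\big)\ge n\Big(1-\frac{n-1}{4\Theta}\Big)\ge\frac n2>\Theta.$$

This contradiction proves the claim.

Now let $H=\max_{t\in I_j}(X(t)-X(z_j))$. By Jensen's inequality and (7.1),

$$\exp(\mathbb EH-r^2/2)\le\mathbb E\exp\big(\max_{I_j}W_{z_j}\big)\le\theta.$$

Symmetry and (2.1) then give

$$\mathbb Ee^{2\|X\|_j}\le2\,\mathbb Ee^{2H}\le2\theta^2e^{3r^2}\le(2\Theta)^{26}.$$

So (2.2) holds with $s=26\log(2\Theta)$, and Theorem 2.3 applies. ∎

## 8. A Lower Bound

*Proof of Proposition 2.5.* Index the $d=2^k$ coordinates by $\varepsilon\in\{-1,1\}^k$, and let $g$ be a standard normal vector in $\mathbb R^k$. For $\lambda\in\{1,\sqrt k\}$, define

$$X^\lambda(\varepsilon)=\frac\lambda k\sum_{i=1}^k\varepsilon_ig_i.$$

Both vectors have variances at most one, and $\max X^\lambda=\|X^\lambda\|=(\lambda/k)\sum_i|g_i|$. Write $\mathbb P_\lambda$ for the law of the algorithm run on $X^\lambda$, and put $\eta_\lambda=\mathbb E\exp(\max X^\lambda)$. Jensen's inequality gives

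$$\mathbb Ee^{2\|X^1\|}\le\mathbb Ee^{2|g_1|}\le2e^2\le e^4,\qquad\eta_1\le4,\qquad\eta_{\sqrt k}\ge e^{\sqrt{2k/\pi}}.$$

Let $E$ be the event that every coordinate of the output is at most $\log16$. By exactness, $\mathbb P_\lambda(E)=\exp(-\eta_\lambda/16)$. In particular, $\mathbb P_1(E)\ge3/4$.

Let $n=\lfloor\exp(\sqrt k/2)\rfloor$, and suppose that under $\mathbb P_1$ the algorithm draws at most $n$ copies with probability at least $1/2$. Let $E'$ be the event that it does so and that $E$ occurs. Then $\mathbb P_1(E')\ge1/4$. The event $E'$ is determined by the first $n$ copies and the internal randomness of the algorithm.

The density of $\sqrt k\,g$ is everywhere at least $k^{-k/2}$ times the density of $g$. Since $X^{\sqrt k}$ and $X^1$ are images of these two vectors under the same linear map,

$$\exp\Big(-\tfrac1{16}e^{\sqrt{2k/\pi}}\Big)\ge\mathbb P_{\sqrt k}(E')\ge\tfrac14\,k^{-kn/2}.$$

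That is, $e^{\sqrt{2k/\pi}}\le16\log4+8nk\log k$. This fails for large $k$, because $\sqrt{2/\pi}>1/2$. Hence $X^1$ has the stated property. ∎
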